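\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Positive solutions and infinitely many ends]{Positive solutions to Schr\"odinger equations and manifolds with infinitely many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive solution of a Schr\"odinger equation, associated to an end, is used as a conformal factor to make a cylinder branch at the cost of very little negative Ricci curvature. It follows that the finiteness theorem of Li and Tam is sharp in every dimension $n\geq 3$: for nonincreasing $k$, the bound $\Ric\geq -k(r)$ forces a complete manifold to have finitely many ends if and only if $\int^\infty r^{n-1}k(r)\,dr<\infty$. In particular, a manifold of asymptotically nonnegative Ricci curvature may have a Cantor set of ends. As further applications, examples with an infinite dimensional space of bounded harmonic functions and examples with infinite first Betti number are obtained.
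\end{abstract}

\maketitle

\section{Introduction}

Recall that the ends of a complete manifold $(M^n,g)$ relative to a compact set are the unbounded components of its complement, and that $M$ has finitely many ends if their number is bounded independently of the compact set. By the splitting theorem \cite{CG}, there are at most two ends when $\Ric\geq 0$. A basic problem is to determine how much negative curvature can be allowed before finiteness is lost. Fix $p\in M$, write $d_p$ for the distance to $p$, and assume that
\begin{equation}\label{Ric}
\Ric\geq -k(d_p)\,g,
\end{equation}
where $k$ is positive, continuous and nonincreasing on $[0,\infty)$.

For the corresponding bound on sectional curvature, Abresch \cite{A} proved that the number of ends is finite as soon as
\begin{equation}\label{AN}
\int_0^\infty t\,k(t)\,dt<\infty .
\end{equation}
A manifold satisfying (\ref{Ric}) and (\ref{AN}) is said to have asymptotically nonnegative Ricci curvature. Cai \cite{C} proved finiteness when $\Ric\geq0$ outside a compact set. Independently, Li and Tam \cite{LT} (see also \cite[Theorem 1]{L}) showed by means of harmonic functions that a complete manifold satisfying (\ref{Ric}) has finitely many ends provided that
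\begin{equation}\label{LT}
\int_0^\infty t^{n-1}k(t)\,dt<\infty .
\end{equation}

The two conditions agree for surfaces. For $n\geq 3$ they leave the question of whether (\ref{LT}) can be weakened to (\ref{AN}), or weakened at all. Finiteness is known under additional hypotheses, such as slow diameter growth with a sectional curvature bound \cite{AG}, a volume comparison condition \cite{LT2}, or a Sobolev inequality \cite{MSW}. Finiteness under (\ref{AN}) alone is stated in \cite{B}, where it is deduced from a volume comparison for balls with arbitrary centers. However, volume doubling at arbitrary centers fails already on a manifold with one cylindrical and one conical end, and we shall see that the finiteness statement itself is false. In the opposite direction, the manifolds of positive Ricci curvature and infinite topological type in \cite{SY, Me} have only one end. To our knowledge, the entire range between (\ref{AN}) and (\ref{LT}) has remained undecided.

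Let us call $k$ \emph{divergent} if it is positive, continuous and nonincreasing on $[0,\infty)$ and (\ref{LT}) fails. Our main result settles the question.

\begin{theorem}\label{Main}
Let $n\geq 3$, let $k$ be divergent, and let $\mathcal{E}$ be a nonempty closed subset of the Cantor set. Then there exists a complete, simply connected manifold $(M^n,g)$ of bounded sectional curvature which satisfies (\ref{Ric}) and whose space of ends is homeomorphic to $\mathcal{E}$.
\end{theorem}

Together with the theorem of Li and Tam, this gives an exact criterion.

\begin{corollary}
Let $n\geq 3$ and let $k$ be positive, continuous and nonincreasing. Every complete $n$-manifold satisfying (\ref{Ric}) has finitely many ends if and only if $\int_0^\infty t^{n-1}k(t)\,dt<\infty$.
\end{corollary}

For instance, one may take $k(t)=\delta(1+t)^{-n}$ with any $\delta>0$. So there may be uncountably many ends even when the integral in (\ref{AN}) is arbitrarily small. This contrasts with the gap theorem of \cite{CCY}, by which a small amount of negative Ricci curvature confined to a unit ball allows at most two ends.

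Bounded harmonic functions form a finite dimensional space when $\Ric\geq0$ outside a compact set \cite{D, LT}. This property, too, fails for every divergent $k$, and the first Betti number may be infinite.

\begin{theorem}\label{Appl}
Let $n\geq 3$ and let $k$ be divergent. Each of the following occurs for some complete $n$-manifold of bounded sectional curvature satisfying (\ref{Ric}).
\begin{enumerate}
\item[(a)] The volume of $B_p(t)$ is comparable to $t^n$, and the space of bounded harmonic functions with finite Dirichlet integral is infinite dimensional.
\item[(b)] There is exactly one end, and the fundamental group is free of infinite rank.
\end{enumerate}
\end{theorem}

We describe our conformal factor in the language of the variant of Li-Tam theory due to Munteanu, Schulze and Wang \cite{MSW}. They attach to an end a positive solution of $\Delta u=\sigma u$ which is large on that end and bounded on the others. They then control $u$ through its flux, which changes between two level sets by $\int\sigma u$. In \cite{MSW} such solutions serve to count ends. Here a similar function helps to create them.

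More precisely, consider a product $\R\times N^{n-1}$ of Euclidean volume growth with a point removed. We construct a positive solution $u$ of a Schr\"odinger equation which blows up at the puncture, and we multiply the metric in two of the directions by a power of $u$. The puncture becomes the tip of a cone of very small volume, and the potential of the equation becomes, up to a gradient term, a lower bound for the Ricci curvature. As the volume element is comparable to $r^{n-1}dr$, a potential of size $k$ can absorb the whole flux of $u$ in a bounded region when (\ref{LT}) fails. Then $u\equiv1$ near infinity, so the new metric is \emph{exactly} a product there. Closing up $N$ to a sphere now produces two cylindrical ends. Since a cylinder can be opened into the thin cone almost for free, the process can be repeated.

The interpolation between cones that we use goes back to Perelman \cite{P} and Colding and Naber \cite{CN}, and the use of thin spherical fibers to gain Ricci curvature is familiar from \cite{SY}. Manifolds with $\Ric\geq 0$ that split off a line only asymptotically appear in Kasue and Washio \cite{KW}. What is needed here is to approach a product at the rate $r^{2-n}$ of the Green's function, starting from a cone.

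Here is the plan of the paper. The positive solution is constructed in Section \ref{Sol}, and the curvature of the resulting metric is estimated in Section \ref{Curv}. Section \ref{Neck} shows how to pass from a cylinder to a cone. Theorems \ref{Main} and \ref{Appl} are proved in Section \ref{Ends}.

\section{A positive solution associated to an end}\label{Sol}

In this section we construct the conformal factor. Throughout, $n\geq3$ and $q=n-2$. We write points of $\R^n$ as $z=(x,\xi)\in\R\times\R^{n-1}$ and set
\[
y=|\xi|,\qquad r=|z|,\qquad \rho=\frac{r}{1+r}.
\]
A function is \emph{invariant} if it depends only on $x$ and $y$. In this section and the next, $\nabla$ is the Euclidean derivative, and $c$, $C$ are positive constants depending only on $n$.

Let
\[
\psi(y)=\sqrt y+y,\qquad m(y)=\frac{y\psi'}{\psi}=1-\frac{1}{2(1+\sqrt y)}\in\Big[\frac12,1\Big).
\]
On invariant functions, the Laplacian of the product metric $dx^2+dy^2+\psi^2g_{\mathbb S^q}$ on $\{y>0\}$ is
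\[
Lf=f_{xx}+f_{yy}+qm\,\frac{f_y}{y}.
\]
Since $f_y/y$ is the eigenvalue of $\nabla^2f$ along the spheres $\mathbb S^q$, the function $Lf$ is the trace of $\nabla^2f$ against a symmetric matrix with eigenvalues in $[\frac12,1]$. Note also that
\begin{equation}\label{Lr}
L\,r^{-\gamma}=\gamma(\gamma-qm)\,r^{-\gamma-2}.
\end{equation}

For an invariant function $w$ and a two dimensional subspace $\Pi\subset\R^n$, define
\begin{align*}
Q(w)&=Lw+q(1+4\sqrt y)|\nabla w|^2,\\
P_\Pi(w)&=\tr_\Pi\nabla^2w+|\nabla^\perp w|^2,
\end{align*}
where $\nabla^\perp w$ is the component of $\nabla w$ orthogonal to $\Pi$. The positive function $u=e^{qw}$ solves the Schr\"odinger equation
\begin{equation}\label{Sch}
Lu=Vu,\qquad V=q\,Q(w)-4\sqrt y\,|\nabla\ln u|^2,
\end{equation}
so an upper bound for $Q(w)$ is an upper bound for the potential with a gradient term to spare. The quantity $-e^{-2w}P_\Pi(w)$ is the sectional curvature of $\Pi$ in the metric $e^{2w}g_{\R^n}$. It will only be needed near the axis $\{y=0\}$.

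The following theorem provides a solution of (\ref{Sch}) that blows up on one end of $\R^n\setminus\{0\}$ and is identically one far out on the other.

\begin{theorem}\label{W}
There exist $\mu,\ell\in(0,1)$, depending only on $n$, with the following property. Let $\sigma$ be divergent, and set $\bar\sigma=0$ for $r\leq1$ and $\bar\sigma=\sigma(r)$ for $r>1$. Then there is a smooth invariant function $w$ on $\R^n\setminus\{0\}$ such that
\begin{enumerate}
\item[(a)] $Q(w)\leq C\bar\sigma$;
\item[(b)] $P_\Pi(w)\leq C\bar\sigma$ for all $\Pi$ at the points where $y\leq\ell\rho$;
\item[(c)] $w=0$ on $\{r\geq R\}$ for some $R\geq 2$ depending on $\sigma$;
\item[(d)] $w$ is independent of $\sigma$ on $\{r\leq1\}$, and $\lambda^{1/2}e^{w(\lambda z)}\to\mu^2r^{-1/2}$ in $C^\infty_{loc}(\R^n\setminus\{0\})$ as $\lambda\to0$;
\item[(e)] $c\leq\rho^{1/2}e^w\leq C$ everywhere, and $|\nabla w|+|\nabla^2w|\leq C$ on $\{r\geq1\}$.
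\end{enumerate}
\end{theorem}

We first fix a smooth substitute for the minimum of two positive numbers. Let $f$ be a smooth concave function with $f(\zeta)=\zeta$ for $\zeta\leq\frac34$ and $f(\zeta)=1$ for $\zeta\geq\frac43$, and put
\[
F(s_1,s_2)=s_1\,f(s_2/s_1).
\]
Then $F$ is concave, homogeneous of degree one, and $F\leq\min\{s_1,s_2\}$. Its partial derivatives $F_1=f-\zeta f'$ and $F_2=f'$ satisfy
\begin{equation}\label{F}
F_i\geq0,\qquad 0<F_1+F_2\leq1,\qquad s_i\leq\tfrac43F\ \text{ wherever }F_i\neq0 .
\end{equation}
For the upper bound on $F_1+F_2$, observe that this function of $\zeta$ has derivative $(1-\zeta)f''$ and equals one for both small and large $\zeta$. The last assertion holds because $f$ is nondecreasing and $f/\zeta$ is nonincreasing. For positive functions $\phi_1,\phi_2$ on any Riemannian manifold, homogeneity and concavity show that $\phi=F(\phi_1,\phi_2)$ satisfies
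\begin{equation}\label{FH}
\phi=F_1\phi_1+F_2\phi_2,\qquad \mathrm{Hess}\,\phi\leq F_1\,\mathrm{Hess}\,\phi_1+F_2\,\mathrm{Hess}\,\phi_2 .
\end{equation}

The first step is a strict supersolution that decays like the Green's function.

\begin{lemma}\label{G}
There is a smooth positive invariant function $G$ on $\R^n\setminus\{0\}$ such that $G=r^{-1/4}$ for $r\leq1$, while for $r\geq1$,
\[
LG\leq-c\,r^{-n-1/4}\quad\text{and}\quad|\nabla^jG|\leq Cr^{-q-j},\quad j=0,1,2.
\]
\end{lemma}

\begin{proof}
The function $\omega=(1+y^2)^{3/4}$ is convex in $y$, so
\[
L\omega\geq\frac q2\,\frac{\omega'}{y}=\frac{3q}{4}(1+y^2)^{-1/4}\geq q(1-m).
\]
Since $\omega+y\omega'\leq Cr^{3/2}$ for $r\geq1$, it follows that
\[
L(r^{-n}\omega)\geq q(1-m)r^{-n}-Cr^{-n-1/2}
\]
there. By (\ref{Lr}), $Lr^{-q}=q^2(1-m)r^{-n}$ and $Lr^{-q-1/4}\geq\frac14r^{-n-1/4}$. Hence
\[
G_\infty=r^{-q}-r^{-q-1/4}-q\,r^{-n}\omega
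\]
satisfies $LG_\infty\leq-\frac18r^{-n-1/4}$ and $\frac12r^{-q}\leq G_\infty\leq r^{-q}$ for $r\geq R_1$, where $R_1=R_1(n)\geq 1$. It also satisfies the stated derivative bounds.

Choose $A_0$ so that $A_0G_\infty\geq2r^{-1/4}$ for $R_1\leq r\leq2R_1$. Define $G=r^{-1/4}$ for $r\leq2R_1$ and $G=F(r^{-1/4},A_0G_\infty)$ for $r\geq R_1$. The two definitions agree on the overlap, and $G=A_0G_\infty$ for large $r$. By (\ref{Lr}),
\begin{equation}\label{quarter}
L\,r^{-1/4}\leq-\frac{2q-1}{16}\,r^{-9/4}.
\end{equation}
So (\ref{F}) and (\ref{FH}) show that $LG\leq-c$ on the remaining compact annulus.
\end{proof}

We now treat the case of zero right hand side, where the solution is only asymptotically constant.

\begin{proposition}\label{V}
There exist $\mu,\ell\in(0,1)$ and a smooth invariant function $v$ on $\R^n\setminus\{0\}$, all depending only on $n$, such that $Q(v)\leq0$ everywhere, $P_\Pi(v)\leq0$ on $\{y\leq\ell\rho\}$, and
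\begin{equation}\label{decay}
|\nabla^jv|\leq Cr^{-q-j}\quad\text{for }r\geq1,\ j=0,1,2.
\end{equation}
Moreover, $\lambda^{1/2}e^{v(\lambda z)}\to\mu^2r^{-1/2}$ in $C^\infty_{loc}(\R^n\setminus\{0\})$ as $\lambda\to0$.
\end{proposition}

\begin{proof}
Let $v_0=2\ln(1+\mu G)$. Then
\[
Q(v_0)=\frac{2\mu LG}{1+\mu G}+\big(4q-2+16q\sqrt y\big)\frac{\mu^2|\nabla G|^2}{(1+\mu G)^2}.
\]
For $r\leq1$, put $\zeta=\mu G/(1+\mu G)$. As $\sqrt y\,\zeta\leq\mu r^{1/4}(1-\zeta)$, we obtain from (\ref{quarter}), when $16q\mu\leq1$, that
\[
Q(v_0)\leq\frac{\zeta}{16r^2}\Big(-(4q-2)(1-\zeta)+16q\sqrt y\,\zeta\Big)\leq-\frac{\zeta(1-\zeta)}{16r^2}\leq-\frac{\mu}{64}\,r^{-7/4}.
\]
For $r\geq1$, Lemma \ref{G} gives
\[
Q(v_0)\leq-c\mu\,r^{-n-1/4}+C\mu^2r^{-n-q+1/2}.
\]
Since $q\geq1$, the first term dominates if $\mu$ is small. We fix such a $\mu=\mu(n)$. With
\[
\beta=r^{-7/4}(1+r)^{7/4-n},
\]
there are then positive constants $c_1$ and $C_1$, depending only on $n$, such that
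\begin{equation}\label{v0}
Q(v_0)\leq-\frac{c_1\beta}{1+r},\qquad|\nabla v_0|\leq\frac{C_1}{r(1+r)^{q}},\qquad P_\Pi(v_0)\leq C_1\beta .
\end{equation}
Only the last inequality for $r\leq1$ needs explanation. There,
\[
v_0=-\tfrac12\ln r+2\ln(\mu+r^{1/4}).
\]
One computes $P_\Pi(-\frac12\ln r)=-\frac34r^{-2}|\nabla^\perp r|^2\leq0$, and the $j$-th derivatives of the second term are $O(r^{1/4-j})$ for $j=1,2$. This gives the claim.

We next add a small term which is very concave across the axis. Let
\[
b=\rho\beta,\qquad Z=\sqrt{\ell^2\rho^2+y^2},\qquad v=v_0-\ell\Lambda\,bZ,
\]
where $\Lambda=5(C_1+1)$, $\ell\leq\frac1{10}$ and $\ell\Lambda\leq1$. Until $\ell$ is fixed, all constants are independent of it. Differentiating $Z^2$ twice yields
\[
\nabla^2Z=B+\frac{\ell^2\rho}{Z}\nabla^2\rho,\qquad B=\frac{\ell^2d\rho^2+|d\xi|^2-dZ^2}{Z},
\]
and $B\geq0$ by the Cauchy-Schwarz inequality. We have $Z\leq2r$, $|\nabla Z|\leq2$, $|\nabla^2\rho|\leq C/r$ and $|\nabla^jb|\leq Cb\,r^{-j}$ for $j=1,2$. Therefore
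\begin{equation}\label{bZ}
|\nabla(bZ)|\leq Cb\leq\frac{C}{r(1+r)^q},\qquad|\nabla^2(bZ)-bB|\leq\frac{Cb}{r}=\frac{C\beta}{1+r}.
\end{equation}
By (\ref{v0}) and (\ref{bZ}), replacing $v_0$ by $v$ changes the gradient terms of $Q$ and $P_\Pi$ by at most
\[
C\ell\Lambda\,\frac{(1+\sqrt r)\,b}{r(1+r)^{q}}\leq \frac{C\ell\Lambda\beta}{1+r}.
\]
Since $B\geq0$, we conclude that
\begin{equation}\label{QP}
\begin{split}
Q(v)&\leq(-c_1+C_2\ell\Lambda)\frac{\beta}{1+r},\\
P_\Pi(v)&\leq(C_1+C_2\ell\Lambda)\beta-\ell\Lambda\,b\,\tr_\Pi B
\end{split}
\end{equation}
for some $C_2=C_2(n)$.

Every plane $\Pi$ contains a unit vector $e$ orthogonal to $\partial_x$. If $y\leq\ell\rho$, then $Z\leq\sqrt2\,\ell\rho$ and
\[
|dZ(e)|\leq\frac{\ell^2\rho+y}{Z}\leq\frac1{10}+\frac1{\sqrt2}.
\]
Hence
\[
\tr_\Pi B\geq B(e,e)\geq\frac{1-dZ(e)^2}{Z}\geq\frac1{3Z}\geq\frac1{5\ell\rho}.
\]
Now fix $\ell$ so that $C_2\ell\Lambda\leq\min\{c_1,1\}$. Then (\ref{QP}) gives $Q(v)\leq0$ everywhere, and $P_\Pi(v)\leq(C_1+1-\Lambda/5)\beta=0$ on $\{y\leq\ell\rho\}$.

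For $r\geq1$ we have $b\leq Cr^{-n}$ and $|B|\leq C$, so (\ref{decay}) follows from Lemma \ref{G} and (\ref{bZ}). Finally, $(bZ)(\lambda z)=O(\lambda^{1/4})$ in $C^\infty_{loc}(\R^n\setminus\{0\})$, and
\[
\lambda^{1/2}e^{v_0(\lambda z)}=(\lambda^{1/4}+\mu r^{-1/4})^2\quad\text{for }\lambda r\leq1 .
\]
The last assertion follows.
\end{proof}

It remains to absorb the flux. This is the only place where the failure of (\ref{LT}) is used.

\begin{proof}[Proof of Theorem \ref{W}]
Since $\sigma$ is divergent, $\sum_j2^{jn}\sigma(2^{j+1})=\infty$. So there are finitely many numbers $a_0,\dots,a_J$ with
\[
0\leq a_j\leq2^{jn}\sigma(2^{j+1}),\qquad\sum_{j=0}^Ja_j=1.
\]
Fix a smooth function $\chi_0$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
\[
\chi=\sum_{j=0}^Ja_j\,\chi_0(2^{-j}r),\qquad w=\chi v.
\]
Then $w=v$ for $r\leq1$ and $w=0$ for $r\geq2^{J+1}$. On $\{2^j\leq r\leq2^{j+1}\}$ we have $r|\nabla\chi|+r^2|\nabla^2\chi|\leq Ca_j$, so by (\ref{decay}),
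\[
|\nabla w-\chi\nabla v|\leq Ca_jr^{1-n},\qquad|\nabla^2w-\chi\nabla^2v|\leq Ca_jr^{-n}.
\]
In particular, $|\nabla w|^2\leq\chi|\nabla v|^2+Ca_jr^{2-2n}$, and the same holds for $\nabla^\perp$. As $n\geq3$, we have $(1+4\sqrt y)\,r^{2-2n}\leq5r^{-n}$. Consequently,
\[
Q(w)\leq\chi\,Q(v)+Ca_jr^{-n},\qquad P_\Pi(w)\leq\chi\,P_\Pi(v)+Ca_jr^{-n}.
\]
On this annulus, $a_jr^{-n}\leq\sigma(2^{j+1})\leq\sigma(r)$. All the assertions now follow from Proposition \ref{V}.
\end{proof}

\section{Curvature estimates}\label{Curv}

In this section we turn the function $w$ into a metric that is asymptotic to a cone at the origin and is a product near infinity. We begin with the cross sections that will occur.

\begin{definition}
A \emph{convex sphere} is a smooth metric on $\mathbb S^{n-1}$ of the form $ds^2+\varphi(s)^2g_{\mathbb S^q}$, $0\leq s\leq a$, whose profile $\varphi$ is concave.
\end{definition}

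\begin{lemma}\label{Sphere}
If the profile of a convex sphere satisfies $\varphi''\leq-\nu\varphi$ for a constant $\nu\geq0$, then its sectional curvature is at least $\nu$.
\end{lemma}

\begin{proof}
The sectional curvatures lie between $-\varphi''/\varphi$ and $(1-\varphi'^2)/\varphi^2$. The function $1-\varphi'^2-\nu\varphi^2$ vanishes at both endpoints and has derivative $-2\varphi'(\varphi''+\nu\varphi)$. It is thus first nondecreasing and then nonincreasing, hence nonnegative.
\end{proof}

For $\ve>0$, let $h_\ve$ be the metric on $\mathbb S^{n-1}$ with profile
\[
\varphi_\ve(s)=\tfrac12F\big(\ve\mu^{-2}\sqrt{\sin2s},\ \sin2s\big),\qquad0\leq s\leq\tfrac\pi2 .
\]
It is smooth because $\varphi_\ve=\frac12\sin2s$ near the endpoints. Both arguments of $F$ satisfy $\varphi''\leq-2\varphi$. So by (\ref{FH}) and $F\leq\min\{s_1,s_2\}$,
\begin{equation}\label{link}
\varphi_\ve''\leq-2\varphi_\ve,\qquad\varphi_\ve\leq\tfrac12\sin2s,\qquad\lim_{\ve\to0}\mathrm{Vol}(h_\ve)=0.
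\end{equation}
We regard the cone $g_\ve=dt^2+t^2h_\ve$ as a metric on $\R^n\setminus\{0\}$ by setting
\begin{equation}\label{coord}
t=2\mu^2\sqrt r,\qquad(x,y)=r(\cos2s,\sin2s).
\end{equation}
By Lemma \ref{Sphere}, it has nonnegative Ricci curvature. For any metric $g$ on $\R^n\setminus\{0\}$, write
\[
g^\lambda=\lambda^{-1}D_\lambda^*g,\qquad\text{where }D_\lambda z=\lambda z .
\]

\begin{theorem}\label{Model}
There exists $\ve_0=\ve_0(n)>0$ such that for every $0<\ve\leq\ve_0$ and every divergent $\sigma$, there is a smooth metric $g$ on $\R^n\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item[(a)] $\Ric\geq0$ for $r\leq1$, and $\Ric\geq-C_0\,\sigma(r)\,g$ for $r\geq1$.
\item[(b)] On $\{r\leq1\}$ the metric $g$ is independent of $\sigma$, and $g^\lambda\to g_\ve$ in $C^\infty_{loc}$ as $\lambda\to0$.
\item[(c)] $g=dx^2+dy^2+F(\ve\psi(y),y)^2g_{\mathbb S^q}$ on $\{r\geq R\}$ for some $R\geq2$.
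\item[(d)] The straight segment from $0$ to $z$ has length at most $C_0|z|$ if $|z|\geq1$.
\item[(e)] The sectional curvature satisfies $|\sec|\leq C_\ve/\rho$.
\end{enumerate}
Here $C_0$ depends only on $n$, and $C_\ve$ only on $n$ and $\ve$.
\end{theorem}

\begin{proof}
Let $w$ be given by Theorem \ref{W}. On the half plane $\{y>0\}$, put
\[
h=e^{2w}(dx^2+dy^2),\qquad\phi_1=\ve\psi(y),\qquad\phi_2=e^wy,\qquad\phi=F(\phi_1,\phi_2),
\]
and define
\[
g=h+\phi^2g_{\mathbb S^q}.
\]
Since $\phi_2/\phi_1\to0$ at the axis, we have $g=e^{2w}g_{\R^n}$ near it. So $g$ is smooth on $\R^n\setminus\{0\}$.

Let $K$ be the Gauss curvature of $h$. The Ricci tensor of the warped product $g$ has no mixed terms. On the base and on the fiber it equals, respectively,
\begin{equation}\label{warp}
Kh-q\,\frac{\mathrm{Hess}_h\phi}{\phi}\qquad\text{and}\qquad\Big((q-1)\frac{1-|d\phi|_h^2}{\phi^2}-\frac{\Delta_h\phi}{\phi}\Big)g .
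\end{equation}
We claim that, with $\kappa=C\bar\sigma$ for a suitable $C$, the inequalities
\begin{equation}\label{adm}
q\,\mathrm{Hess}_h\phi_i\leq(K+\kappa)\phi_i\,h,\quad\ \Delta_h\phi_i\leq\kappa\phi_i,\quad\ (q-1)(|d\phi_i|_h^2-1)\leq\kappa\phi_i^2
\end{equation}
hold at every point where $F_i(\phi_1,\phi_2)\neq0$. Note that $e^{-w}\leq C$ by Theorem \ref{W}(e).

Consider first $i=1$. The formulas for a conformal change give
\[
Kh-q\,\frac{\mathrm{Hess}_h\phi_1}{\phi_1}=-(Lw)(dx^2+dy^2)+q\frac{\psi'}{\psi}(dw\otimes dy+dy\otimes dw)-q\frac{\psi''}{\psi}\,dy^2 .
\]
Now $\psi''<0$ and
\[
\frac{\psi'^2}{\psi|\psi''|}=\frac{(1+2\sqrt y)^2}{1+\sqrt y}\leq1+4\sqrt y .
\]
Completing the square, the last two terms are together at least $-q(1+4\sqrt y)\,dw^2$. We arrive at the basic inequality
\begin{equation}\label{key}
Kh-q\,\frac{\mathrm{Hess}_h\phi_1}{\phi_1}\geq-e^{-2w}Q(w)\,h .
\end{equation}
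Hence the first inequality in (\ref{adm}) follows from Theorem \ref{W}(a). The second holds because $\Delta_h\phi_1=\ve e^{-2w}\psi''<0$. For the third, write
\[
|d\phi_1|_h=\ve e^{-w}\psi'=m\,\phi_1/\phi_2 .
\]
If $y\geq1$, this is at most $C\ve\leq1$. If $y\leq1$, then $m\leq\frac34$, while $\phi_1\leq\frac43\phi_2$ by (\ref{F}). So $|d\phi_1|_h\leq1$ in both cases.

Consider next $i=2$. Where $F_2\neq0$, (\ref{F}) and Theorem \ref{W}(e) give
\[
c\rho^{-1/2}y\leq\phi_2\leq\tfrac43\ve(\sqrt y+y).
\]
As $\rho\leq1$, this implies $y\leq C\ve^2\rho\leq\ell\rho$ if $\ve_0$ is small. By Theorem \ref{W}(b), the metric $e^{2w}g_{\R^n}=h+\phi_2^2g_{\mathbb S^q}$ has sectional curvature at least $-C\bar\sigma$ at such a point. The three inequalities in (\ref{adm}) follow by considering, in turn, its Ricci curvature on the base, the planes spanned by a base vector and a fiber vector, and, when $q\geq2$, the planes tangent to the fiber. The claim is proved.

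By (\ref{FH}), the first two inequalities in (\ref{adm}) hold for $\phi$ as well. By (\ref{F}), at each point there is an index $i$ with $F_i\neq0$ such that $|d\phi|_h\leq|d\phi_i|_h$, and then $\phi_i^2\leq2\phi^2$. So the third inequality holds for $\phi$ with $2\kappa$ in place of $\kappa$. Now (\ref{warp}) yields $\Ric\geq-3\kappa g$ off the axis, and (a) follows by continuity.

For (b), Theorem \ref{W}(d) shows that $\lambda^{-1}D_\lambda^*h\to\mu^4r^{-1}(dx^2+dy^2)$ and
\[
\lambda^{-1/2}\phi(\lambda z)\to F\big(\ve\sqrt y,\ \mu^2r^{-1/2}y\big).
\]
In the coordinates (\ref{coord}), these limits are $dt^2+t^2ds^2$ and $t\varphi_\ve(s)$. The convergence is smooth across the axis too, because on any compact set $g^\lambda=\lambda e^{2w(\lambda z)}g_{\R^n}$ in a neighborhood of the axis independent of $\lambda$.

Properties (c) and (d) follow from parts (c) and (e) of Theorem \ref{W}. Property (e) for $r\leq1$ follows from (b). For $r\geq1$, the function $w$ is bounded in $C^2$ independently of $\sigma$. There, $g=e^{2w}g_{\R^n}$ for $y\leq c\ve^2$, and $\phi=\phi_1$ for $y\geq1$. So for $y\geq c\ve^2$, the function $1/\phi$ and the first two derivatives of $\phi$ are bounded in terms of $n$ and $\ve$. This gives (e).
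\end{proof}

\section{Cylinders and cones}\label{Neck}

Our aim in this section is to open a cylinder into the cone $g_\ve$ with arbitrarily little negative Ricci curvature. The first lemma is a version of the constructions in \cite{P, CN}, and we include its short proof.

\begin{lemma}\label{Slow}
Let $\gamma_\tau$, $0\leq\tau\leq1$, be a smooth path of metrics on $\mathbb S^{n-1}$ with constant total volume and $\Ric(\gamma_\tau)\geq2(n-2)\gamma_\tau$. Then $(0,\infty)\times\mathbb S^{n-1}$ carries a metric with $\Ric\geq0$ which equals $dt^2+(\frac54t)^2\gamma_0$ for $t\leq1$, and which for large $t$ is isometric to the exterior of a ball about the vertex in the cone over $\gamma_1$.
\end{lemma}

\begin{proof}
By Moser's theorem \cite{Mo}, after pulling back by an isotopy starting at the identity, we may assume that the volume form of $\gamma_\tau$ is independent of $\tau$. Fix a smooth function $\theta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Fix also a smooth nonincreasing function $\eta$ equal to $\frac54$ on $(-\infty,0]$ and to $1$ on $[3,\infty)$, with $\eta'<0$ on $[1,2]$. For large $T$, let
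\[
\tau(t)=\theta\Big(\frac{\ln t}{T}\Big),\qquad f(t)=\int_0^t\eta\Big(\frac{\ln t'}{T}\Big)dt',\qquad g=dt^2+f(t)^2\gamma_{\tau(t)} .
\]
Then $t\leq f\leq\frac54t$ and $f''\leq0$, and $g$ has the required form for small and for large $t$.

The shape operator of the level sets of $t$ is $A=(f'/f)I+S$, where $S=\frac12\tau'\gamma^{-1}\partial_\tau\gamma$ is trace free. The Riccati, Codazzi and Gauss equations give
\begin{align*}
\Ric(\partial_t,\partial_t)&=-(n-1)\frac{f''}{f}-|S|^2,\\
\Ric(\partial_t,X)&=(\mathrm{div}\,S)(X),\\
\Ric(X,X)&\geq(n-2)\frac{2-f'^2}{f^2}-\frac{f''}{f}-|\partial_tS|-(n-1)\frac{f'}{f}|S|
\end{align*}
for unit vectors $X$ tangent to a level set. Outside $\{T\leq\ln t\leq2T\}$ we have $S=0$, and so $\Ric\geq0$. On this set,
\[
t^2\Ric(\partial_t,\partial_t)\geq\frac cT-\frac C{T^2},\qquad t^2|\Ric(\partial_t,X)|\leq\frac CT,\qquad t^2\Ric(X,X)\geq c-\frac CT,
\]
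where $c$ and $C$ depend on the path but not on $T$. Hence $\Ric>0$ there when $T$ is large.
\end{proof}

\begin{proposition}\label{Open}
Let $Y$ be a convex sphere with $\sec\leq\frac12$, and let $\delta>0$. Then there exist $\ve\in(0,\ve_0]$ and a complete metric on $E=[0,\infty)\times\mathbb S^{n-1}$ with $|\sec|\leq1$ such that
\begin{enumerate}
\item[(a)] a collar of $\partial E$ is isometric to $[0,1]\times Y$;
\item[(b)] $\Ric\geq-\delta$ within distance $3$ of $\partial E$, and $\Ric\geq0$ elsewhere;
\item[(c)] outside a compact collar, $E$ is isometric to $(\{r>r_1\},g_\ve)$ for some $r_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Any convex sphere with profile $\varphi$ on $[0,a]$ is joined to a round one by the convex spheres with profiles
\begin{equation}\label{path}
(1-\tau)\varphi+\tau\,\frac a\pi\sin\frac{\pi s}{a},\qquad0\leq\tau\leq1 .
\end{equation}
By Lemma \ref{Sphere}, these have positive sectional curvature for $\tau>0$.

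Start with the cylinder $[0,\infty)\times Y$, which has $0\leq\sec\leq\frac12$. Over $1\leq t\leq2$, move the cross section along (\ref{path}) up to a small parameter $\tau_0>0$, and call the resulting metric $\gamma$. For $t\geq2$, use the metric
\[
dt^2+(1+\alpha f_0(t))^2\gamma,
\]
where $f_0$ is a fixed smooth convex function with $f_0=0$ for $t\leq2$ and $f_0'=1$ for $t\geq3$. We fix $\tau_0$ and then $\alpha_0>0$ so small that the following holds for all $0<\alpha\leq\alpha_0$. On $\{t\leq3\}$, the metric is so close to the product in $C^2$ that $\Ric\geq-\delta$ and $|\sec|\leq1$. On $\{t\geq3\}$, where it is part of the cone over $\alpha^2\gamma$, it has $0\leq\sec\leq1$.

Now join $\gamma$ to a round metric by the rest of the path (\ref{path}), and join a round metric to $h_\ve$ by the path (\ref{path}) for $\varphi_\ve$, traversed backwards. Rescale every metric in the two paths to have volume $\mathrm{Vol}(h_\ve)$. Before rescaling, the first path is a compact family of positively curved metrics independent of $\ve$. So by (\ref{link}), it has $\sec\geq2$ after rescaling if $\ve$ is small. By (\ref{link}) and Lemma \ref{Sphere}, the metrics of the second path have $\sec\geq2$ and volume at least $\mathrm{Vol}(h_\ve)$. They are therefore scaled down, and still have $\sec\geq2$.

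After a reparametrization, the two paths form a smooth path $\gamma_\tau$ as in Lemma \ref{Slow}. Here $\gamma_1=h_\ve$ and $\gamma_0=\alpha_\ve^2\gamma$, with $\alpha_\ve\to0$ as $\ve\to0$. Fix $\ve\leq\ve_0$ so small that also $\alpha=\frac54\alpha_\ve\leq\alpha_0$. The metric of Lemma \ref{Slow} begins with the cone over $\alpha^2\gamma$ and has bounded curvature on $\{t\geq1\}$. After multiplying it by a large constant, its initial conical part overlaps the cone constructed above, and the remaining part has $|\sec|\leq1$. Gluing along the overlap produces $E$.
\end{proof}

\section{Manifolds with infinitely many ends}\label{Ends}

In this section we assemble the examples from the following building block.

\begin{proposition}\label{Block}
Let $k$ be divergent, let $Y$ be a convex sphere with $\sec\leq\frac12$, and let $i\in\{1,2\}$. Then there exist a convex sphere $Y'$ with $\sec\leq\frac12$ and a compact simply connected Riemannian $n$-manifold $W$ with $|\sec|\leq1$ such that
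\begin{enumerate}
\item[(a)] $\partial W$ consists of $i$ incoming components isometric to $Y$ and two outgoing components isometric to $Y'$, each with a product collar of length one;
\item[(b)] $\Ric\geq-k(d)$, where $d$ is the distance in $W$ to the incoming boundary.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $E$, $\ve$ and $r_1$ from Proposition \ref{Open} with $\delta=k(3)$. Increasing $r_1$, we may assume that $r_1\geq1$ and $C_\ve/r_1\leq\frac14$. Choose $D$ larger than the distance to $\partial E$ of every point of the annulus $\Omega=\{r_1\leq r\leq2r_1\}$, measured in the compact part of $E$ bounded by $\{r=2r_1\}$.

Let $g$ be the metric of Theorem \ref{Model} for this $\ve$ and for a function $\sigma$ to be chosen. Replace $g_\ve$ by $g^\lambda$ on $\{r\geq2r_1\}$, and interpolate between the two on $\Omega$ with a fixed cut-off function. For $\lambda\leq1/(2r_1)$, the metric on $\Omega$ is independent of $\sigma$, and it converges smoothly to $g_\ve$ as $\lambda\to0$. We may therefore fix a small $\lambda$, \emph{before choosing} $\sigma$, such that
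\[
d\leq D,\qquad\Ric\geq-k(D),\qquad|\sec|\leq1\qquad\text{on }\Omega .
\]
By Theorem \ref{Model}(e), we may also arrange that $|\sec|\leq C_\ve(r^{-1}+\lambda)\leq\frac12$ on $\{r\geq2r_1\}$.

Now set
\[
D_1=D+C_0\lambda^{-1/2},\qquad\sigma(t)=\frac{k(D_1t)}{C_0}.
\]
This function is divergent. Where $2r_1\leq r\leq1/\lambda$, we have $\Ric\geq0$. Where $\lambda r\geq1$, Theorem \ref{Model}(d) gives $d\leq D+C_0\lambda^{-1/2}\lambda r\leq D_1\lambda r$, and so by Theorem \ref{Model}(a),
\[
\Ric\geq-C_0\lambda\,\sigma(\lambda r)\geq-k(D_1\lambda r)\geq-k(d).
\]
Thus $\Ric\geq-k(d)$ everywhere.

We now return to the coordinates of Theorem \ref{Model} by means of $D_\lambda$. On $\{r\geq R\}$, our metric is
\[
\lambda^{-1}\big(dx^2+dy^2+\varphi(y)^2g_{\mathbb S^q}\big),\qquad\varphi=F(\ve\psi,y).
\]
For large $a$, replace $\varphi$ by
\[
\tilde\varphi=F(\varphi,a-y),\qquad0\leq y\leq a .
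\]
This function is concave by (\ref{FH}). It equals $y$ near $0$, it equals $\varphi$ on $[0,2R]$, and it equals $a-y$ near $a$. So
\[
Y'=\lambda^{-1}(dy^2+\tilde\varphi^2g_{\mathbb S^q})
\]
is a convex sphere. In the transition region, $\tilde\varphi\geq\frac34\varphi\geq\ve$, and the first two derivatives of $\tilde\varphi$ are bounded in terms of $\ve$. Hence the curvature of $Y'$ is at most $\lambda$ times a constant depending only on $n$ and $\ve$. We may suppose that $\lambda$ was chosen to make this at most $\frac12$.

The manifold obtained in this way is the cylinder $\R\times Y'$, with the ball $\{r<R\}$ replaced by a piece diffeomorphic to $[0,1)\times\mathbb S^{n-1}$ whose boundary is $Y$. Outside this piece, $\Ric\geq0$. Inside it, the paths used above to estimate $d$ have not been affected, so $\Ric\geq-k(d)$ still holds. If $i=2$, we replace the translate of the ball centered at $x=3R$ by a second copy of the same piece. Finally, $W$ is obtained by discarding $\{|x|>5R\}$. It is homeomorphic to a sphere with $i+2$ balls removed, hence simply connected.
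\end{proof}

The blocks are attached according to the following rule. Suppose that a connected manifold with boundary containing $p$ has been built, and that a new piece is to be glued along boundary components lying within distance $D$ of $p$. We then apply Proposition \ref{Block} to the divergent function $k(D+\cdot)$, or Proposition \ref{Open} with $\delta=k(D+3)$. The product collars make the glued metric smooth. On the new piece we have $d_p\leq D+d$, and later attachments can only decrease $d_p$. Since $k$ is nonincreasing, the final manifold satisfies (\ref{Ric}). It also has $|\sec|\leq1$. It is complete, because a divergent curve either crosses infinitely many collars of length one or goes to infinity in a conical end.

\begin{proof}[Proof of Theorem \ref{Main}]
Regard $\mathcal E$ as a closed subset of $\{0,1\}^{\mathbb N}$, and let $\mathcal T$ be the set of finite initial words of its elements. Every word in $\mathcal T$ has one or two extensions by a single letter in $\mathcal T$.

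Let $M_0$ be a rotationally symmetric ball centered at $p$, with $0\leq\sec\leq\frac12$ and with a product collar. Label its boundary by the empty word. Assume that the compact manifold $M_j$ has been built, and that its boundary components are convex spheres with $\sec\leq\frac12$ labeled by the words of length $j$ in $\mathcal T$. If the label of a component $Y$ has two extensions, attach to it a block from Proposition \ref{Block} with $i=1$. Otherwise, attach $[0,1]\times Y$. Labeling the new boundary components by the extensions, we obtain $M_{j+1}$.

The manifold $M=\bigcup_jM_j$ is complete and satisfies (\ref{Ric}). By van Kampen's theorem it is simply connected. The components of $M\setminus M_j$ are unbounded and correspond to the words of length $j$ in $\mathcal T$, compatibly with inclusion. The space of ends is the inverse limit of these finite sets, which is $\mathcal E$.
\end{proof}

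\begin{proof}[Proof of Theorem \ref{Appl}]
(a) We may replace $k$ by $\tilde k=\min\{k,(1+t)^{-n}\}$, which is again divergent. Indeed, either $\tilde k=k$ for all large $t$, or $\tilde k(t_j)=(1+t_j)^{-n}$ along a sequence $t_j\to\infty$. In the latter case, the integrals of $t^{n-1}\tilde k$ over $[t_j/2,t_j]$ are bounded away from zero. So we may assume (\ref{AN}). The solution of $(n-1)f''=kf$ with $f(0)=0$ and $f'(0)=1$ then grows linearly, and volume comparison at $p$ bounds $\mathrm{Vol}(B_p(t))$ by a multiple of $t^n$.

Starting from the ball $M_0$, attach a block with $i=1$. To one outgoing component attach the manifold $E$ of Proposition \ref{Open}, to the other attach a new block, and continue in this way. The resulting manifold contains infinitely many disjoint ends isometric to exteriors of balls in cones. Any one of them bounds $\mathrm{Vol}(B_p(t))$ from below by a multiple of $t^n$. Each is nonparabolic, since on an $n$-dimensional cone $t^{2-n}$ is a positive harmonic function tending to zero. By \cite{LT}, the dimension of the space of bounded harmonic functions with finite Dirichlet integral on a complete manifold is at least the number of its nonparabolic ends relative to any compact set. That dimension is therefore infinite.

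(b) Start from $[0,2]\times Y$, where $Y$ is a large round sphere. Attach a block with $i=2$ along both boundary components, attach another such block along the two outgoing components, and continue. The complement of each finite stage is connected, so there is exactly one end. All the pieces and all the gluing spheres are simply connected. By van Kampen's theorem, the fundamental group is that of the graph with vertices $0,1,2,\dots$ in which consecutive vertices are joined by two edges. This group is free of infinite rank.
\end{proof}

\end{document}
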